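\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity of the regular dodecahedron]
{A computer-free proof of the rigidity of the regular dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adrian-Himmelmann, Winter and Zhang showed by computer algebra that the regular
dodecahedron is second-order rigid, and hence rigid, when its edges keep their
lengths and its faces stay flat. We give a short proof that can be checked by
hand. A trace estimate shows that every first-order motion moves the face
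normals by a single linear map. The second-order obstruction then consists of
one explicit quadratic equation for each pair of opposite faces, and the
Cauchy--Schwarz inequality reduces these six equations to a parity check.
We include a direct proof that second-order rigidity implies rigidity for
arbitrary polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Himmelmann, Schulze and Winter \cite{HSW} introduced a notion of rigidity for
convex polytopes in which edges keep their lengths and faces stay flat, while
the angles within a face are free to change. Cauchy's theorem does not cover
this situation, and the cube is in fact flexible. The difficult case among the
Platonic solids is the \emph{regular dodecahedron}. It has first-order flexes,
so linearization does not decide the question. Adrian-Himmelmann, Winter and
Zhang \cite[Theorem~7.1]{AWZ} proved that it is nevertheless rigid, as announced
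in \cite[Section~6.2]{HSW}.

Their proof, the only one known to us, relies on computer algebra. The kernel
and cokernel of a $90\times96$ matrix are computed symbolically, five quadrics
are formed from them, and a Gr\"obner basis with 31 elements shows that these
quadrics have no common zero besides the origin. This gives second-order
rigidity. Rigidity follows from a general theorem \cite[Theorem~4.1]{AWZ}, whose
proof uses the curve selection lemma.

In this article all of these steps are replaced by elementary arguments. We take
only definitions from \cite{AWZ}, and we need no vertex coordinates.

\subsection{Theoretical results}
We prove the following two statements from \cite{AWZ}:
\begin{itemize}
\item every second-order rigid polytope is rigid
(Theorem~\ref{thm:general});
\item the regular dodecahedron is second-order rigid, and hence rigid
(Theorem~\ref{thm:main}).
\end{itemize}
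As a by-product we recover the dimension of the first-order flex space, and we
prove that the dodecahedron is not prestress stable
(Proposition~\ref{prop:further}). The latter was found numerically in \cite{AWZ}.

\subsection{Methods and their origins}
In Section~\ref{sec:basic} we eliminate the vertices. The face normals determine
the edge vectors, and these must sum to zero around each face. This is the
classical Minkowski relation for the faces; it also says that the normals are
the nodes of a stationary geodesic net on the sphere (cf.\ \cite{NP}). Winter
\cite{W} differentiates the same relation in his proof of the infinitesimal
Stoker conjecture, where the dihedral angles are fixed instead of the edge
lengths.

In Section~\ref{sec:first} we solve the linearized equations. The solutions are
obtained by transforming the edge vectors linearly and restoring their lengths,
a construction used for zonotopes in \cite[Section~4.2]{HSW}. A trace estimate
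shows that there are no others.

Section~\ref{sec:second} contains the second-order theory, which for frameworks
is due to Connelly \cite{C} and Connelly and Whiteley \cite{CW}. The compactness
argument that replaces curve selection is a standard one, and we claim no
novelty for it. In Section~\ref{sec:dod} we compute the second-order obstruction
and show that it blocks every first-order flex.

\section{Basic notions}\label{sec:basic}

\subsection{Polytope rigidity}
Let $P\subset\RR^d$ be a convex polytope with the origin in its interior. As in
\cite{AWZ} we write $P=(p,a)$, where the $p_i$ are the vertices and the facet
$\sigma$ lies in the hyperplane $\ip{\,\cdot\,}{a_\sigma}=1$. The constraints
are collected in the quadratic map
\[
f(p,a):=\Big(\big(\tfrac12\|p_i-p_j\|^2\big)_{ij\text{ an edge}},\ 
\big(\ip{p_i}{a_\sigma}\big)_{i\text{ a vertex of }\sigma}\Big).
\]
A \emph{motion} of $P$ is a continuous path $P^t$, $t\in[0,1]$, of polytopes of
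the same combinatorial type with $P^0=P$ and $f(P^t)=f(P)$. The polytope is
\emph{rigid} if in every motion all $P^t$ are congruent to $P$, as labeled
point sets.

Let $\dd f$ and $\dd^2f$ be the derivatives of $f$ at $P$. A \emph{first-order
motion} is a vector $\dot P=(\dot p,\dot a)$ with $\dd f(\dot P)=0$. It is
\emph{trivial} if it preserves all distances between vertices to first order.
Since the vertices span $\RR^d$ affinely, this means that $\dot p_i=Kp_i+b$ for
a skew-symmetric matrix $K$ and a vector $b$ \cite{AR}. A \emph{second-order
motion} is a pair $(\dot P,\ddot P)$ with $\dd f(\dot P)=0$ and
$\dd f(\ddot P)+\dd^2f(\dot P,\dot P)=0$, or equivalently,
\begin{equation}\label{eq:som}
f\big(P+t\dot P+\tfrac12t^2\ddot P\big)=f(P)+O(t^3).
\end{equation}
The polytope is \emph{second-order rigid} if $\dot P$ is trivial for every such
pair.

\subsection{The regular dodecahedron}
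Let $D\subset\RR^3$ be the regular dodecahedron with unit edges, centered at the
origin. Let $n_\sigma$ be the outer unit normal of the face $\sigma$, and let
$\pi_\sigma$ be the orthogonal projection onto $n_\sigma^\perp$. We write
$\sigma\sim\tau$ if the two faces share an edge. In this case
\[
n_\tau=c\,n_\sigma+s\,e_{\sigma\tau},\qquad c:=1/\sqrt5,\quad s:=2/\sqrt5,
\]
where $e_{\sigma\tau}\in n_\sigma^\perp$ is the outer unit normal of that edge
within $\sigma$. The vectors
\[
u_{\sigma\tau}:=n_\sigma\times e_{\sigma\tau}
=\frac{n_\sigma\times n_\tau}{\|n_\sigma\times n_\tau\|}=-u_{\tau\sigma}
\]
are the edge vectors of $\sigma$, oriented consistently around its boundary.

We use repeatedly that \emph{the average of a trigonometric polynomial of degree
at most four over five equally spaced angles is its constant term}. For each
face $\sigma$, each $b\in\RR^3$ and each quadratic form $q$ on $\RR^3$, this gives
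\begin{equation}\label{eq:five}
\sum_{\tau\sim\sigma}u_{\sigma\tau}=0,\qquad
\sum_{\tau\sim\sigma}\ip{u_{\sigma\tau}}{b}\,u_{\sigma\tau}
=\tfrac52\pi_\sigma b,\qquad
\sum_{\tau\sim\sigma}q(u_{\sigma\tau})\,u_{\sigma\tau}=0.
\end{equation}

\subsection{The closing equations}
For a family of vectors $m=(m_\sigma)$ close to $n=(n_\sigma)$ set
\[
\Phi_\sigma(m):=\sum_{\tau\sim\sigma}
\frac{m_\sigma\times m_\tau}{\|m_\sigma\times m_\tau\|}.
\]
This does not change if the $m_\sigma$ are rescaled by positive factors. We may
therefore take $m=n+v$, where $v$ lies in the 24-dimensional Euclidean space
$W:=\bigoplus_\sigma n_\sigma^\perp$. For small $v\in W$ define $G(v)\in W$ by
\[
G(v)_\sigma:=\Phi_\sigma(n+v)\times n_\sigma .
\]
The map $G$ is smooth and $G(0)=0$.

\begin{lemma}\label{lem:closing}
Each second-order motion $(\dot D,\ddot D)$ of $D$ gives a smooth curve $v(t)$
in $W$ with $v(0)=0$ and $G(v(t))=O(t^3)$. If there is a skew-symmetric $K$ with
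$\dot v_\sigma(0)=Kn_\sigma$ for all $\sigma$, then $\dot D$ is trivial.
\end{lemma}

\begin{proof}
Set $(p(t),a(t)):=D+t\dot D+\frac12t^2\ddot D$ and define $v(t)$ by
\[
n_\sigma+v_\sigma(t)=m_\sigma(t):=a_\sigma(t)/\ip{a_\sigma(t)}{n_\sigma}.
\]
Let $ij$ be the common edge of $\sigma$ and $\tau$, with
$p_j-p_i=u_{\sigma\tau}$. By \eqref{eq:som}, up to errors $O(t^3)$, the vector
$p_j(t)-p_i(t)$ has length one and is orthogonal to $m_\sigma(t)$ and
$m_\tau(t)$. Thus
\begin{equation}\label{eq:edge}
p_j(t)-p_i(t)=
\frac{m_\sigma(t)\times m_\tau(t)}{\|m_\sigma(t)\times m_\tau(t)\|}+O(t^3).
\end{equation}
Summing around $\sigma$ gives $\Phi_\sigma(m(t))=O(t^3)$, which proves the first
claim.

If $\dot v_\sigma(0)=Kn_\sigma$, then $m_\sigma(t)=e^{tK}n_\sigma+O(t^2)$.
As $e^{tK}$ is a rotation, \eqref{eq:edge} gives
$\dot p_j-\dot p_i=K(p_j-p_i)$ for every edge. So $\dot p_i-Kp_i$ does not
depend on $i$.
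\end{proof}

\section{First-order theory of the closing equations}\label{sec:first}

Let $H\colon W\to W$ be the derivative of $G$ at $0$. We determine its kernel.

\subsection{Linear fields}
A matrix $A\in\RR^{3\times3}$ defines a \emph{linear field} $v^A\in W$ by
$v^A_\sigma:=\pi_\sigma An_\sigma$. If $v^A=0$, then all six face axes of $D$
are eigenlines of $A$. No three of these axes are coplanar, so $A$ is then a
multiple of the identity. Hence the linear fields form an 8-dimensional subspace
$\LL\subset W$. Each of them has the form $v^{K+S}$, with $K$ skew-symmetric and
$S$ symmetric and traceless. To such an $S$ we associate the quadratic form
$q(y):=\ip{Sy}{y}$ and the \emph{defect} $\delta\in W$ given by
\[
\delta_\sigma:=\sum_{\tau\sim\sigma}q(u_{\sigma\tau})^2\,e_{\sigma\tau}.
\]

\begin{lemma}\label{lem:linear}
There is a smooth curve $w(t)=t\,v^{K+S}+O(t^2)$ in $W$ with
\[
G(w(t))=\tfrac32t^2\delta+O(t^3).
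\]
In particular, $\LL\subseteq\ker H$.
\end{lemma}

\begin{proof}
Let $M:=e^{tK}(I-2tS)^{-1/2}=I+t(K+S)+O(t^2)$, and define $w(t)$ by
$n_\sigma+w_\sigma(t)=Mn_\sigma/\ip{Mn_\sigma}{n_\sigma}$. The vector
$Mn_\sigma\times Mn_\tau$ is a positive multiple of $Bu_{\sigma\tau}$, where
$B:=(M^{-1})^\top=e^{tK}(I-2tS)^{1/2}$. For a unit vector $u$ we have
$\|Bu\|^2=1-2tq(u)$. Therefore
\[
\Phi_\sigma(n+w(t))
=B\sum_{\tau\sim\sigma}
\Big(1+t\,q(u_{\sigma\tau})+\tfrac32t^2q(u_{\sigma\tau})^2\Big)u_{\sigma\tau}
+O(t^3).
\]
The first two terms sum to zero by \eqref{eq:five}. The claim follows from
$B=I+O(t)$ and $u_{\sigma\tau}\times n_\sigma=e_{\sigma\tau}$.
\end{proof}

\subsection{A trace estimate}

\begin{proposition}\label{prop:kernel}
The operator $H$ is symmetric, and $\ker H=\LL$.
\end{proposition}

\begin{proof}
Fix $v\in W$ and $\sigma\sim\tau$, and abbreviate $u=u_{\sigma\tau}$ and
$e=e_{\sigma\tau}$. Let $\dot u$ be the derivative at $t=0$ of the normalized
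cross product of $n_\sigma+tv_\sigma$ and $n_\tau+tv_\tau$. Then
\[
\ip{\dot u}{u}=0,\qquad \ip{\dot u}{n_\sigma}=-\ip{u}{v_\sigma},\qquad
\ip{\dot u}{n_\tau}=-\ip{u}{v_\tau}.
\]
Since $se=n_\tau-cn_\sigma$, we get
$\dot u\times n_\sigma=-\ip{\dot u}{e}\,u=s^{-1}\ip{u}{v_\tau-cv_\sigma}\,u$.
Summing over $\tau$ and using \eqref{eq:five} yields
\[
sH=T-\tfrac{\sqrt5}{2}I,\qquad\text{where}\quad
(Tv)_\sigma:=\sum_{\tau\sim\sigma}\ip{u_{\sigma\tau}}{v_\tau}\,u_{\sigma\tau}.
\]
The nonzero blocks of $T$ are the maps
$u_{\sigma\tau}u_{\sigma\tau}^\top\colon n_\tau^\perp\to n_\sigma^\perp$, one for
each of the 60 ordered pairs $\sigma\sim\tau$. They lie off the diagonal and
have Frobenius norm one. So $T$ and $H$ are symmetric, $\tr T=0$ and
$\tr T^2=60$.

By \eqref{eq:five} and $u_{\sigma\tau}\perp n_\tau$, the fields
$v_\sigma=\pi_\sigma b$ with $b\in\RR^3$ satisfy $Tv=\frac52v$. Thus $\frac52$ is
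an eigenvalue of $T$ of multiplicity at least three. The eigenvalue
$\frac{\sqrt5}2$ has multiplicity $\mu:=\dim\ker H$. Consequently
\[
3\cdot4^2+\mu\Big(\frac{\sqrt5+3}{2}\Big)^2
\le\tr\big((T+\tfrac32I)^2\big)=60+24\cdot\tfrac94=114 .
\]
The coefficient of $\mu$ exceeds $6.8$, so $\mu\le9$.

Suppose that $\mu=9$. By Lemma~\ref{lem:linear}, $\ker H\cap\LL^\perp$ is then a
line $\RR v$. The rotational symmetries $R$ of $D$ act orthogonally on $W$ by
$(Rv)_{R\sigma}=Rv_\sigma$. They preserve $\ker H$ and $\LL$, and hence this
line. A rotation of order five acts trivially on an invariant real line.
Therefore each $v_\sigma\in n_\sigma^\perp$ is fixed by the rotation through
$2\pi/5$ about $n_\sigma$. This gives $v=0$, a contradiction. Hence $\mu=8$ and
$\ker H=\LL$.
\end{proof}

\section{Second-order theory}\label{sec:second}

\subsection{Second-order rigidity implies rigidity}
The following holds in every dimension.

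\begin{theorem}\label{thm:general}
Every second-order rigid polytope $P\subset\RR^d$ is rigid.
\end{theorem}

\begin{proof}
Suppose that a motion $P^t$ contains polytopes not congruent to $P$, and let
$t_0$ be the infimum of their parameters. Then $P^{t_0}$ is congruent to $P$,
and there are $t_k\to t_0$ for which $P^{t_k}$ is not. Let $P_k$ be a congruent
copy of $P^{t_k}$ whose vertices $p^k_i$ minimize $\sum_i\|p_i^k-p_i\|^2$. Then
$p^k\to p$. For large $k$ the origin is interior to $P_k$, so that
$P_k=(p^k,a^k)$ with $a^k\to a$ and $f(P_k)=f(P)$. For skew-symmetric $K$ and
$b\in\RR^d$, minimality gives
\begin{equation}\label{eq:orth}
0=\sum_i\ip{p_i^k-p_i}{Kp_i^k+b}=\sum_i\ip{p_i^k-p_i}{Kp_i+b}.
\end{equation}

Write $P_k=P+\varepsilon_kX_k$ with $\|X_k\|=1$ and $0<\varepsilon_k\to0$.
Passing to a subsequence, $X_k$ converges to a unit vector
$\dot P=(\dot p,\dot a)$. Since $f$ is quadratic,
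\[
\dd f(X_k)+\tfrac12\varepsilon_k\,\dd^2f(X_k,X_k)=0 .
\]
It follows that $\dd f(\dot P)=0$, and that each $\dd^2f(X_k,X_k)$ lies in the
image of $\dd f$. This image is a linear subspace, hence closed. So
$\dd^2f(\dot P,\dot P)=-\dd f(\ddot P)$ for some $\ddot P$, and
$(\dot P,\ddot P)$ is a second-order motion.

By assumption $\dot P$ is trivial, so \eqref{eq:orth} forces $\dot p=0$. Then
$\ip{p_i}{\dot a_\sigma}=0$ for all vertices $i$ of a facet $\sigma$. These
vertices span $\RR^d$, so $\dot a=0$ as well. This contradicts $\|\dot P\|=1$.
\end{proof}

\subsection{The stress test for the closing equations}
Since $H$ is symmetric, its kernel is also its cokernel. The linear fields
therefore take over the role of the stresses in the test of Connelly and
Whiteley \cite{CW}.

\begin{lemma}\label{lem:test}
Let $v(t)$ be a smooth curve in $W$ with $v(0)=0$ and $G(v(t))=O(t^3)$. Then
$\dot v(0)$ is a linear field $v^{K+S}$, and the defect $\delta$ of $S$ is
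orthogonal to $\LL$.
\end{lemma}

\begin{proof}
We have $H\dot v(0)=0$, so $\dot v(0)=v^{K+S}$ by
Proposition~\ref{prop:kernel}. The curve from Lemma~\ref{lem:linear} satisfies
$w(t)-v(t)=t^2z+O(t^3)$ for some $z\in W$. Hence
$G(w(t))-G(v(t))=t^2Hz+O(t^3)$, and so
$\frac32\delta=Hz\in(\ker H)^\perp=\LL^\perp$.
\end{proof}

\section{Second-order rigidity of the regular dodecahedron}\label{sec:dod}

It remains to show that $\delta\perp\LL$ forces $S=0$.

\subsection{Six quadratic equations}
Fix a face $\rho$. With respect to the decomposition
$\RR^3=\RR n_\rho\oplus n_\rho^\perp$, the matrix $S$ consists of the corner
entry $x=q(n_\rho)$, an off-diagonal column of some length $\alpha$, and a
$2\times2$ block with eigenvalues $-\frac x2\pm\beta$. Let $y$ be a unit vector
with height $h=\ip{y}{n_\rho}$ and longitude $\psi$ around $n_\rho$. For suitable
constants $\psi_1,\psi_2$ we then have
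\begin{equation}\label{eq:q}
q(y)=\tfrac12(3h^2-1)\,x+2h\sqrt{1-h^2}\,\alpha\cos(\psi-\psi_1)
+(1-h^2)\,\beta\cos(2\psi-\psi_2).
\end{equation}
Let $y_j$ be the image of $y$ under the rotation through $2\pi j/5$ about
$n_\rho$. The product $q(y_j)q(y_{j+k})$ is a trigonometric polynomial of degree
at most four in the longitude of $y_j$. Reading off its constant term, we find
\begin{equation}\label{eq:ring}
\begin{split}
\frac15\sum_{j=1}^5q(y_j)q(y_{j+k})=\tfrac14(3h^2-1)^2x^2
&+2h^2(1-h^2)\,\alpha^2\cos\tfrac{2\pi k}5\\[-1ex]
&+\tfrac12(1-h^2)^2\beta^2\cos\tfrac{4\pi k}5 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:six}
If $\delta\perp\LL$, then $9x^2-8\alpha^2+2\beta^2=0$ for every face $\rho$.
\end{lemma}

\begin{proof}
We pair $\delta$ with the linear field of the matrix $n_\rho n_\rho^\top$:
\[
0=\sum_\sigma\ip{n_\rho}{n_\sigma}\ip{n_\rho}{\delta_\sigma}
=2c\sum_{\sigma\sim\rho}\ \sum_{\tau\sim\sigma}
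q(u_{\sigma\tau})^2\ip{n_\rho}{e_{\sigma\tau}}.
\]
Here we used that opposite faces contribute equally, and that $\rho$ contributes
nothing because $\delta_\rho\perp n_\rho$.

Sort the 25 pairs $(\sigma,\tau)$ by the oriented angle $\theta$ from
$e_{\sigma\rho}$ to $e_{\sigma\tau}$ around $n_\sigma$, which runs over the five
multiples of $2\pi/5$. From $n_\rho=cn_\sigma+se_{\sigma\rho}$ we get
\[
\ip{n_\rho}{e_{\sigma\tau}}=s\cos\theta,\qquad
\ip{n_\rho}{u_{\sigma\tau}}=-s\sin\theta .
\]
The five vectors $u_{\sigma\tau}$ with a given $\theta$ form an orbit under the
rotation through $2\pi/5$ about $n_\rho$. Write $g(h^2)$ for the right side of
\eqref{eq:ring} with $k=0$, so that $g$ is a polynomial of degree at most two.
Our equation becomes
\[
\sum_\theta\cos\theta\cdot g(s^2\sin^2\theta)=0 .
\]
Both $\cos\theta$ and $\cos\theta\sin^2\theta$ sum to zero over the five angles,
whereas
\[
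\cos\theta\sin^4\theta=\tfrac1{16}(2\cos\theta-3\cos3\theta+\cos5\theta)
\]
sums to $\frac5{16}$. So the quadratic coefficient of $g$ vanishes. By
\eqref{eq:ring} this coefficient is $\frac94x^2-2\alpha^2+\frac12\beta^2$.
\end{proof}

\subsection{Solving the equations}
Choose unit vectors $n_0,\dots,n_5$ on the six face axes. For distinct $i,j,k$
let $\epsilon_{ijk}=\pm1$ be the sign of
$\ip{n_i}{n_j}\ip{n_j}{n_k}\ip{n_k}{n_i}$, and set
\[
x_i:=q(n_i),\qquad N:=\sum_{i=0}^5x_i^2,\qquad
J:=\sum_{i<j<k}\epsilon_{ijk}\,x_ix_jx_k,\qquad
J_i:=\frac{\partial J}{\partial x_i}.
\]
None of these depends on the orientations of the $n_i$. The signs form the
two-graph of the six equiangular lines \cite{S}, and $J$ is one of Joubert's
cubics (cf.\ \cite{HMSV}). We derive the one property of $J$ that we need.

\begin{lemma}\label{lem:solve}
If $9x^2-8\alpha^2+2\beta^2=0$ for every face $\rho$, then $S=0$.
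\end{lemma}

\begin{proof}
Let $n_0=n_\rho$, and let $n_1,\dots,n_5$ be the normals of the adjacent faces in
cyclic order, indexed modulo five. Two of the latter have inner product $c$ if
they are consecutive, and $-c$ otherwise. With $C_k:=\sum_{j=1}^5x_jx_{j+k}$ we
thus have $J_0=C_1-C_2$. For $h=c$, formulas \eqref{eq:q} and \eqref{eq:ring}
give
\[
x_1+\dots+x_5=-x_0,\qquad
C_k=\tfrac15x_0^2+\tfrac85\big(\alpha^2\cos\tfrac{2\pi k}5
+\beta^2\cos\tfrac{4\pi k}5\big).
\]
Since $\cos\frac{2\pi}5-\cos\frac{4\pi}5=\frac{\sqrt5}2$, we obtain
\begin{equation}\label{eq:NJ}
N=\tfrac65x_0^2+\tfrac85(\alpha^2+\beta^2),\qquad
\sqrt5\,J_0=4(\alpha^2-\beta^2).
\end{equation}
Hence $18x_0^2-3N-2\sqrt5J_0=\frac85(9x_0^2-8\alpha^2+2\beta^2)=0$. Any axis can
take the role of $n_0$, so
\begin{equation}\label{eq:system}
18x_i^2-3N=2\sqrt5\,J_i\qquad\text{for }i=0,\dots,5.
\end{equation}

Next we claim that, for any four axes, the signs of their four triples sum to
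zero. We may assume that the axes are $0,j,k,l$. Three vertices of a pentagon
span either one or two of its sides. So
$\epsilon_{0jk},\epsilon_{0kl},\epsilon_{0lj}$ are $+,-,-$ or $+,+,-$ in some
order. As $\epsilon_{jkl}$ is their product, the claim follows. It says that all
squarefree monomials cancel in the product $(x_0+\dots+x_5)J$, which leaves
\[
\sum_{i=0}^5x_i^2J_i=(x_0+\dots+x_5)\,J=0 .
\]

Multiplying \eqref{eq:system} by $x_i^2$ and summing now gives
$6\sum_ix_i^4=N^2$. This is the case of equality in the Cauchy--Schwarz
inequality, so $x_i^2=N/6$ for all $i$. By \eqref{eq:system} we then have
$J_0=0$, that is, $C_1=C_2$.

If $N>0$, rescale $S$ so that all $x_i=\pm1$. Then
\[
1=(x_1+\dots+x_5)^2=5+2C_1+2C_2,
\]
and so $C_1=-1$. But $C_1$ is a sum of five signs $x_jx_{j+1}$ whose product is
$+1$, so $C_1\in\{5,1,-3\}$. Therefore $N=0$. By \eqref{eq:NJ} this means
$x_0=\alpha=\beta=0$, and hence $S=0$.
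\end{proof}

\begin{theorem}\label{thm:main}
The regular dodecahedron is second-order rigid, and hence rigid.
\end{theorem}

\begin{proof}
Let $(\dot D,\ddot D)$ be a second-order motion, and let $v(t)$ be the curve
from Lemma~\ref{lem:closing}. By Lemma~\ref{lem:test} we have
$\dot v(0)=v^{K+S}$ with $\delta\perp\LL$. Lemmas~\ref{lem:six} and
\ref{lem:solve} give $S=0$. Thus $\dot v_\sigma(0)=Kn_\sigma$ for all $\sigma$,
and $\dot D$ is trivial by Lemma~\ref{lem:closing}. So $D$ is second-order
rigid, and it is rigid by Theorem~\ref{thm:general}.
\end{proof}

\subsection{Further rigidity properties}
This subsection is not needed for Theorem~\ref{thm:main}. It confirms the
remaining entries for the dodecahedron in \cite[Table~1]{AWZ}. A \emph{stress}
is a vector $\xi$ orthogonal to the image of $\dd f$. A polytope is
\emph{prestress stable} if there is a stress with
$\ip{\xi}{\dd^2f(\dot P,\dot P)}\ne0$ for all non-trivial first-order motions
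$\dot P$.

\begin{proposition}\label{prop:further}
The first-order motions of $D$ modulo the trivial ones form a space of dimension
five, and $D$ is not prestress stable.
\end{proposition}

\begin{proof}
Read modulo $t^2$, the proof of Lemma~\ref{lem:closing} gives a linear map
$\dot D\mapsto\dot v(0)$ from the first-order motions to $\ker H=\LL$, whose
kernel consists of the translations. This map is onto. Indeed, along the curve
$m(t)=n+w(t)$ from Lemma~\ref{lem:linear} we have $\Phi_\sigma(m(t))=O(t^2)$, so
the derivatives $\dot u_{\sigma\tau}$ sum to zero around each face. As the face
boundaries generate all cycles of the edge graph, these derivatives have the
form $\dot p_j-\dot p_i$. Up to $O(t^2)$, the points $p_i+t\dot p_i$ then span
unit edges and flat faces with normals $m_\sigma(t)$. The dimension in question
is therefore $8+3-6=5$.

Suppose that $\xi$ witnesses prestress stability. The non-trivial first-order
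motions form a nonempty connected set, so we may assume that
$\ip{\xi}{\dd^2f(\dot D,\dot D)}>0$ for all of them. This remains true if we
average $\xi$ over the rotations of $D$. Then $\xi$ has one value $\omega$ on
all 30 edges and one value $\eta$ on all 60 vertex-face incidences.
Orthogonality to $\dd f(0,a)$ and $\dd f(p,0)$ gives $60\eta=0$ and
$30\omega+60\eta=0$. So $\xi=0$, a contradiction.
\end{proof}

\section{Conclusion}

The behavior of the regular dodecahedron can be traced to the shape of its
faces. When a regular pentagon is mapped linearly and its edge lengths are
restored, it still closes up to first order, but in general not to second order.
The first fact accounts for the five dimensions of first-order flexes, which
correspond to the traceless symmetric $3\times3$ matrices. The second produces
the defect $\delta$ that blocks them.

We have not treated the other solids examined in \cite{AWZ}, such as the
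truncated icosahedron. Our argument is also local, and it does not decide
whether the regular dodecahedron is the only convex dodecahedron with unit edges
\cite[Question~9.1]{AWZ}.

\end{document}
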